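\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\wX}{\widehat{X}}
\newcommand{\wL}{\widehat{L}}
\newcommand{\wV}{\widehat{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{On the characteristic varieties of normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arapura, Dimca and Hain on the first characteristic varieties of a normal complex variety. One argument deduces all of its assertions, including the one on isolated points, from the smooth case.
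\end{abstract}

\maketitle

\section{Introduction}

By work of A. Beauville, C. Simpson, D. Arapura and others, the jump loci for the first cohomology of rank one local systems on a smooth quasi-projective variety are built from maps onto curves and from torsion characters, see \cite{B}, \cite{Si}, \cite{A}, \cite{ACM}, \cite{BW}. D. Arapura, A. Dimca and R. Hain extended this description to normal varieties in \cite[Theorem 1.1]{ADH}. This note gives a simpler proof of their theorem. It rests on one observation: \emph{if a component of a jump locus of a resolution contains a single character of infinite order coming from the normal variety, then the whole component descends.}

\medskip

We now state the results. Varieties are complex and irreducible, but not necessarily quasi-projective. Local systems and cohomology refer to the classical topology. For a variety $Y$, let $\T(Y)=H^1(Y,\C^*)=\Hom(\pi_1(Y),\C^*)$ be the algebraic group of rank one local systems, and write $h^1=\dim H^1$. The characteristic varieties of $Y$ are the Zariski closed sets
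$$V^1_k(Y)=\{L\in\T(Y) : h^1(Y,L)\geq k\}.$$
A \emph{pencil} on $Y$ is a surjective morphism onto a smooth curve $C$ with connected generic fiber. The Euler characteristic of $C$ is denoted by $E(C)$. A \emph{resolution} is any proper birational morphism from a smooth variety.

\begin{thm}[Arapura--Dimca--Hain]\label{main}
Let $X$ be a normal variety, $p:\wX\to X$ a resolution, and $k>0$.
\begin{enumerate}
\item Every positive dimensional irreducible component $V$ of $V^1_k(X)$ has the form $\chi f^*\T(C)$, where $f:X\to C$ is a pencil with $E(C)\leq 0$ and $\chi\in\T(X)$ is torsion. Moreover, $p^*V$ is an irreducible component of $V^1_k(\wX)$.
\item Conversely, let $\wV$ be a positive dimensional irreducible component of $V^1_k(\wX)$ such that

\smallskip
\noindent $(T)$\quad every $L\in\wV$ is trivial on every fiber $F_x=p^{-1}(x)$.
\smallskip

\noindent Then $\wV=p^*V$ for an irreducible component $V$ of $V^1_k(X)$.
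\item The isolated points of $V^1_k(X)$ are torsion characters.
\end{enumerate}
\end{thm}

In \cite{ADH} the words ``positive dimensional'' are not repeated in the converse. They have to be understood there, see Remark \ref{examples} (i).

Besides standard facts from topology and algebraic geometry, the proof uses only the following theorem on smooth varieties, which predates \cite{ADH}.

\begin{thm}\label{smooth}
Let $Y$ be a smooth quasi-projective variety.
\begin{enumerate}
\item[(a)] Every positive dimensional irreducible component of $V^1_1(Y)$ has the form $\chi g^*\T(C)$, where $g:Y\to C$ is a pencil and $\chi\in\T(Y)$ is torsion.
\item[(b)] For every $k>0$, the isolated points of $V^1_k(Y)$ are torsion.
\end{enumerate}
\end{thm}

Part (a) is \cite[Theorem V.1.6]{A}; see also \cite[Theorem 3.6]{D}, and \cite{ACM}, where a gap in the original proof is filled. It is the starting point of \cite{ADH} as well. Part (b) is contained in \cite[Theorem 1]{ACM} and in \cite[Theorem 1.1]{BW}.

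The passage from (b) to Theorem \ref{main} (3) is not formal, since an isolated point of $V^1_k(X)$ need not be isolated in $V^1_k(\wX)$, see Remark \ref{examples} (ii). In \cite{ADH}, isolated points get a separate proof, written for $k=1$, which adapts the method of \cite{Si} and \cite{BW} to the singular setting. It uses models over $\overline{\mathbb Q}$, moduli of logarithmic connections, a simplicial resolution of the exceptional divisor, Simpson's criterion and the Gelfond--Schneider theorem. Translated components need a further analysis of multiple fibers and singular supports. Later, H. Esnault and M. Kerz \cite{EK} and L. Lerer \cite{L} proved in much greater generality that jump loci are unions of torsion translates of subtori. They use Galois actions and the theory of absolute sets, respectively. Their statements give (3), but not the pencils or the comparison with $\wX$.

Here the untranslated components, the translated components, the converse and the isolated points are all handled by Proposition \ref{key}, for all $k$ at once. The same proposition gives the following.

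\begin{cor}\label{betti}
One has $h^1(X,L)=h^1(\wX,p^*L)$ for all $L\in\T(X)$ outside a finite set of torsion characters.
\end{cor}

Several ingredients are borrowed, although we prove them below. The plan of descending a pencil from $\wX$ to $X$ is that of \cite{ADH}, and the descent step in Proposition \ref{key} is a shortened form of their Proposition 3.4. Lemma \ref{resolution} is standard, compare \cite[Lemma 3.1]{ADH} and \cite[Section 2]{L}. Lemma \ref{pencil} is essentially due to Dimca \cite[Section 4]{D}, and the finite index argument in its proof is of the kind used by M. Nori in \cite[Lemma 1.5]{N}. What we add is the observation that one character of infinite order suffices for the descent, and that the inequalities \eqref{squeeze} then replace the rest of the original proof.

\section{Two basic facts on resolutions and pencils}

For a continuous map $u:Y\to Z$ and a sheaf $L$ on $Y$, the Leray spectral sequence gives an exact sequence
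\begin{equation}\label{leray}
0\to H^1(Z,u_*L)\to H^1(Y,L)\to H^0(Z,R^1u_*L).
\end{equation}

Let $p:\wX\to X$ be as in Theorem \ref{main}. By Zariski's Main Theorem, $p_*\OO_{\wX}=\OO_X$ and the fibers $F_x$ are connected.

\begin{lem}\label{resolution}
\begin{enumerate}
\item For $L\in\T(X)$ one has $p_*p^*L=L$ and $h^1(X,L)\leq h^1(\wX,p^*L)$.
\item The map $p^*:\T(X)\to\T(\wX)$ is a closed embedding. Its image consists of the local systems that are trivial on every $F_x$.
\item A morphism $g:\wX\to C$ that is constant on every $F_x$ factors as $g=f\circ p$ for a morphism $f:X\to C$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $p$ is proper, $(p_*\wL)_x=H^0(F_x,\wL)$ for every $\wL\in\T(\wX)$. The fibers being connected, we get $p_*p^*L=L$, and \eqref{leray} gives the inequality in (1).

It follows that $p^*$ is an injective homomorphism of algebraic groups, hence a closed embedding. Pull-backs are clearly trivial on the fibers. Conversely, suppose that $\wL$ is trivial on every $F_x$. By properness, a trivializing section over $F_x$ extends to a trivializing section over $p^{-1}(U)$ for some neighborhood $U$ of $x$. So $p_*\wL$ is a rank one local system with pull-back $\wL$.

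In (3), the induced map $f$ is Zariski continuous because $p$ is closed and surjective. It pulls regular functions back to regular functions because $p_*\OO_{\wX}=\OO_X$.
\end{proof}

From now on we regard $\T(X)$ as a closed subgroup of $\T(\wX)$. Then $V^1_k(X)\subset V^1_k(\wX)$, and condition $(T)$ says that $\wV\subset\T(X)$.

\begin{lem}\label{pencil}
Let $g:Y\to C$ be a pencil on a smooth variety and let $\chi\in\T(Y)$. There is an integer $d$ such that
$$h^1(Y,L)=h^1(C,g_*L)=d$$
for all but finitely many $L\in\chi g^*\T(C)$.
\end{lem}

\begin{proof}
There is a finite set $S\subset C$ such that $g$ is a topological fiber bundle over $C'=C\setminus S$, see \cite[Corollaire 5.1]{V}. Its fiber $F$ is connected. The sheaves $\F^i=R^ig_*\chi$ are constructible, and are local systems on $C'$. For $L=\chi\otimes g^*M$ we have $R^ig_*L=\F^i\otimes M$.

We claim that $\F^0$ and $\F^1$ have no nonzero sections supported at a point $c\in S$. Let $D$ be a small disc around $c$, and set $U=g^{-1}(D)$ and $U'=U\setminus g^{-1}(c)$. Then $U'$ is connected and is the complement of a divisor in the manifold $U$. So $U$ is connected and $\pi_1(U')\to\pi_1(U)$ is onto. We also have the exact sequence
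$$\pi_1(F)\to\pi_1(U')\to\pi_1(D\setminus\{c\})=\Z.$$
Since $g$ is surjective, we can choose a small holomorphic disc in $U$ that meets $g^{-1}(c)$ exactly at its center. Its boundary has nonzero image in $\Z$ and is trivial in $\pi_1(U)$. Hence the image of $\pi_1(F)$ has finite index in $\pi_1(U)$. In group cohomology with complex coefficients, restriction to a subgroup of finite index is injective, and so is inflation in degrees $0$ and $1$. Thus $H^i(U,\chi)\to H^i(F,\chi)$ is injective for $i=0,1$. As $D$ is arbitrarily small, the claim follows.

Since $\pi_1(C')\to\pi_1(C)$ is onto, there are only finitely many $M\in\T(C)$ for which $M^{-1}|_{C'}$ is a composition factor of $\F^0|_{C'}$ or of $\F^1|_{C'}$. For every other $M$, the claim gives
$$H^0(C,\F^i\otimes M)\subset H^0(C',\F^i\otimes M)=0\qquad(i=0,1).$$
By \eqref{leray}, this yields $h^1(Y,L)=h^1(C,\F^0\otimes M)$. Moreover $H^2(C,\F^0\otimes M)=0$. For affine $C$ this holds for every constructible sheaf. For compact $C$ the group equals $H^2_c(C',\F^0\otimes M)$, the space of monodromy coinvariants, which vanishes by the choice of $M$. Therefore $-h^1(C,\F^0\otimes M)$ is the Euler characteristic
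$$E(C')\rank(\F^0|_{C'})+\sum_{c\in S}\dim\F^0_c,$$
which does not depend on $M$.
\end{proof}

\section{Proof of Theorem \ref{main} and of Corollary \ref{betti}}

We assume that statements (a) and (b) of Theorem \ref{smooth} hold for $Y=\wX$, as they do when $\wX$ is quasi-projective. At the end of the proof of Theorem \ref{main} we show that they always hold.

\begin{prop}\label{key}
Let $k>0$, and let $Z$ be an irreducible component of $V^1_k(\wX)$ containing a point $L_0\in\T(X)$ of infinite order. Then $\dim Z>0$ and
$$Z=\chi f^*\T(C)\subset V^1_k(X)$$
for a pencil $f:X\to C$ and a torsion character $\chi\in\T(X)$.
\end{prop}

\begin{proof}
By (b), $\dim Z>0$. Let $W$ be an irreducible component of $V^1_1(\wX)$ containing $Z$. By (a), $W=\chi g^*\T(C)$ for a pencil $g:\wX\to C$ and some $\chi\in\T(\wX)$ of finite order $n$. Write $L_0=\chi\otimes g^*M$.

Suppose that $g$ is not constant on some fiber $F_x$. Since $F_x$ is complete and connected, it contains a complete irreducible curve on which $g$ is not constant. Let $B$ be the normalization of this curve. Then $B\to C$ is a finite branched covering, so the image of $\pi_1(B)$ has finite index in $\pi_1(C)$. Now $g^*M^n=L_0^n$ comes from $X$, so it is trivial on $B$. Hence $M$ has finite order, and so does $L_0$. This is a contradiction.

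By Lemma \ref{resolution} (3), we therefore have $g=f\circ p$. The morphism $f$ is a pencil, because $f^{-1}(c)=p(g^{-1}(c))$ for all $c\in C$. Also $\chi=L_0\otimes f^*M^{-1}$ lies in $\T(X)$, so $W=\chi f^*\T(C)\subset\T(X)$.

For $L\in W$ we have $g_*p^*L=f_*p_*p^*L=f_*L$. So \eqref{leray} for $f$ and Lemma \ref{resolution} (1) give
\begin{equation}\label{squeeze}
h^1(C,g_*p^*L)\leq h^1(X,L)\leq h^1(\wX,p^*L).
\end{equation}
By Lemma \ref{pencil}, both outer terms equal a fixed integer $d$ for all but finitely many $L\in W$. Since $Z$ is an infinite subset of $W\cap V^1_k(\wX)$, we have $d\geq k$. The closed set $V^1_k(X)$ thus contains all but finitely many points of $W$, and so contains $W$. Finally, $Z\subset W\subset V^1_k(X)\subset V^1_k(\wX)$ forces $Z=W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are only countably many torsion characters, so every positive dimensional subvariety of $\T(X)$ contains a point of infinite order.

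Let $V$ be an irreducible component of $V^1_k(X)$ that is not a single torsion point. Then $V$ contains a point of infinite order. Choose an irreducible component $Z$ of $V^1_k(\wX)$ containing $V$. Proposition \ref{key} gives $Z\subset V^1_k(X)$, so $V=Z$. Hence $V$ is a component of $V^1_k(\wX)$, has positive dimension, and has the form $\chi f^*\T(C)$ with $\chi$ torsion. Since $b_1(C)=\dim\T(C)>0$, the curve $C$ is neither $\PP^1$ nor $\C$, that is, $E(C)\leq0$. This proves (1) and (3).

If $\wV$ is as in (2), then $\wV\subset\T(X)$, and $\wV$ contains a point of infinite order. Proposition \ref{key} gives $\wV\subset V^1_k(X)\subset V^1_k(\wX)$. So $\wV$ is an irreducible component of $V^1_k(X)$, which proves (2).

It remains to justify the assumption made at the start of this section. By Chow's lemma and resolution of singularities, any smooth variety $Y$ has a quasi-projective resolution. Parts (1) and (3), applied to that resolution, give (a) and (b) for $Y$. So the assumption holds for every $\wX$.
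\end{proof}

\begin{proof}[Proof of Corollary \ref{betti}]
Suppose that $h^1(X,L)<h^1(\wX,p^*L)=k$. Then $L$ lies in an irreducible component $Z$ of $V^1_k(\wX)$ that is not contained in $V^1_k(X)$. By Proposition \ref{key}, the Zariski closed set $Z\cap\T(X)$ consists of torsion points, so it is finite. There are only finitely many such $Z$, because $V^1_k(\wX)$ is empty once $k$ exceeds the number of generators of $\pi_1(\wX)$.
\end{proof}

\begin{rk}\label{examples}
Let $K\subset\C^3$ be the affine cone over a smooth plane curve $Q$. It is normal and contractible. Blowing up the vertex gives a resolution $\widehat K$, which is a line bundle over $Q$.

(i) Take $Q$ a cubic and $X=K$. Then $V^1_1(\wX)=\{1\}$ satisfies $(T)$, while $V^1_1(X)$ is empty. So Theorem \ref{main} (2) is false for zero dimensional components.

(ii) Take $Q$ a quartic, $X=\C^*\times K$ and $\wX=\C^*\times\widehat K$. Then $V^1_1(X)=\{1\}$, while $V^1_1(\wX)=\{1\}\times\T(Q)$ has dimension $6$. So an isolated point can stop being isolated on the resolution, and Proposition \ref{key} is false if $L_0$ is allowed to have finite order.
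\end{rk}

\end{document}
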